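# Taylor's functional calculus for nilpotent and solvable Lie algebras of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a holomorphic functional calculus for every finite-dimensional nilpotent Lie algebra of Banach space operators, on every pseudoconvex neighbourhood of its Taylor spectrum. The calculus is unique and satisfies the spectral mapping theorem. Such a calculus was previously known when all commutators are nilpotent operators. We also obtain a version for solvable Lie algebras. The main step is a theorem in several complex variables: every holomorphic function on a pseudoconvex domain extends to a free noncommutative function, and can therefore be written in terms of the inverse of a linear operator pencil.

## 1. Introduction

All algebras are complex. Associative algebras and their homomorphisms are unital, and Lie algebras are finite-dimensional. We write $B(E,F)$ for the bounded operators from $E$ to $F$, and $B(X)=B(X,X)$.

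### The problem and previous results

Let $D\subset\mathbb C^n$ be a pseudoconvex open set. Taylor [17, 18] proved that a commuting $n$-tuple of operators has a continuous $\mathcal O(D)$-calculus if and only if its joint spectrum lies in $D$, and that this calculus is unique. In [18] he proposed extending the theory to noncommutative algebras such as the enveloping algebras $U(\mathfrak g)$. He introduced homological epimorphisms for this purpose.

In this programme the Arens–Michael envelope $\widehat U(\mathfrak g)$ plays the role of the entire functions. Aristov [2] proved that $U(\mathfrak g)\to\widehat U(\mathfrak g)$ is a homological epimorphism for solvable $\mathfrak g$, and developed this global theory further in [3]. The local problem is to find a calculus for functions defined only near the spectrum. The main earlier results on it are the following.

* Fainshtein [12] defined the Taylor spectrum for nilpotent Lie algebras. Boasso and Larotonda [8] and Beltiţă [6] defined spectra for solvable ones.
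* For nilpotent Lie algebras, Fainshtein [12] and Dosiev [9] proved spectral mapping theorems for polynomials, rational functions and their limits. On a general pseudoconvex domain, however, holomorphic functions are not limits of rational functions.
* Dosi [10] constructed a calculus near the spectrum for *supernilpotent* Lie algebras of operators. These are the nilpotent ones for which $[\mathfrak g,\mathfrak g]$ consists of nilpotent operators. To my knowledge this is the best general result to date. Related results for two particular Lie algebras are in [11] and [4].
* Agler and McCarthy [1] gave a calculus for arbitrary tuples on free polynomial polyhedra, under hypotheses on norms.

We solve the local problem on pseudoconvex sets with no assumption on the commutators.

### Results

A *Banach $\mathfrak g$-module* is a Banach space $X$ with a Lie homomorphism $\pi:\mathfrak g\to B(X)$. Let $\Delta(\mathfrak g)=(\mathfrak g/[\mathfrak g,\mathfrak g])^*$ be the space of characters.

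Suppose that $\mathfrak g$ is nilpotent. The *Taylor spectrum* $\sigma(X)$ is the set of $\lambda\in\Delta(\mathfrak g)$ for which the Chevalley–Eilenberg complex $X\otimes\Lambda^\bullet\mathfrak g^*$ of the representation $\pi-\lambda$ is not exact.

Fix a basis $x_1,\dots,x_n$ of $\mathfrak g$ modulo $[\mathfrak g,\mathfrak g]$. These elements generate $\mathfrak g$ and identify $\Delta(\mathfrak g)$ with $\mathbb C^n$. Put $T=T_X=(\pi(x_1),\dots,\pi(x_n))$. Let $\sigma_{ap}(T)$ be the set of joint approximate eigenvalues of $T$. The *Harte spectrum* is the compact set
$$\sigma_H(X)=\sigma_{ap}(T)\cup\sigma_{ap}(T^*).$$

A *Fréchet–Arens–Michael algebra* is a complete Hausdorff algebra whose topology is given by countably many submultiplicative seminorms.

**Theorem A.** *Let $\mathfrak g$ be nilpotent and let $D\subset\Delta(\mathfrak g)$ be a nonempty pseudoconvex open set. There is a Fréchet–Arens–Michael algebra $\mathcal O_{\mathfrak g}(D)$, with a homomorphism $U(\mathfrak g)\to\mathcal O_{\mathfrak g}(D)$, that has the following properties.*

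1. *There is a continuous surjective homomorphism $\mathcal O_{\mathfrak g}(D)\to\mathcal O(D)$, $a\mapsto\hat a$, with $\hat x(\lambda)=\lambda(x)$ for $x\in\mathfrak g$. Its kernel is the Jacobson radical.*
2. *For a Banach $\mathfrak g$-module $X$ the following are equivalent:*
   * *(a) the action extends to a continuous homomorphism $\mathcal O_{\mathfrak g}(D)\to B(X)$, $a\mapsto a_X$;*
   * *(b) $\sigma(X)\subset D$;*
   * *(c) $\sigma_H(X)\subset D$.*
3. *The extension is unique, and bounded $\mathfrak g$-module maps intertwine the extensions.*
4. *The spectrum of the operator $a_X$ is $\hat a(\sigma(X))$, for every $a\in\mathcal O_{\mathfrak g}(D)$.*

Properties 2 and 3 determine $\mathcal O_{\mathfrak g}(D)$. It equals $\mathcal O(D)$ if $\mathfrak g$ is abelian, and $\widehat U(\mathfrak g)$ if $D=\Delta(\mathfrak g)$. Concretely, each $f\in\mathcal O(D)$ gives an operator in the bicommutant of $T$ with spectrum $f(\sigma(X))$. This assignment is a homomorphism modulo an ideal of quasinilpotent operators.

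The proof rests on the following result about ordinary holomorphic functions.

**Theorem B.** *Let $D\subset\mathbb C^n$ be pseudoconvex, let $f\in\mathcal O(D)$, and let $\Omega\Subset D$ be open. There are vectors $b,c$ and a pencil $L(\lambda)=L_0+\sum_i\lambda_iL_i$ of bounded operators between Hilbert spaces, invertible for all $\lambda\in\Omega$, such that*
$$f(\lambda)=\langle L(\lambda)^{-1}b,c\rangle\qquad(\lambda\in\Omega).$$

The hypothesis is sharp. Such a formula extends $f|_\Omega$ to the set where $L$ is invertible. That set is pseudoconvex, because $\log\|L^{-1}\|$ is plurisubharmonic and tends to $+\infty$ at its boundary. Realizations of this kind were known near a point and on polynomial polyhedra; see [5, 1], and compare [16].

As an application we obtain a Riesz decomposition.

**Theorem C.** *Let $\mathfrak g$ be nilpotent and suppose that $\sigma(X)\subset D_1\cup D_2$, where $D_1,D_2$ are disjoint pseudoconvex open sets. Then $X=X_1\oplus X_2$ for closed submodules with $\sigma(X_j)=\sigma(X)\cap D_j$.*

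For solvable $\mathfrak g$ we use Beltiţă's spectrum $\Sigma(X)=\sigma(X|_{\mathfrak h})$, where $\mathfrak h$ is a Cartan subalgebra [6]. It is naturally a subset of $\Delta(\mathfrak g)$; see §8.

**Theorem D.** *Let $\mathfrak g$ be solvable and let $D\subset\Delta(\mathfrak g)$ be nonempty, open and pseudoconvex. There are a Fréchet–Arens–Michael algebra $\mathcal O_{\mathfrak g}(D)$, a homomorphism $U(\mathfrak g)\to\mathcal O_{\mathfrak g}(D)$, and a continuous surjective homomorphism $a\mapsto\hat a$ onto $\mathcal O(D)$ with the following properties.*

1. *A Banach $\mathfrak g$-module $X$ extends continuously to $\mathcal O_{\mathfrak g}(D)$ if and only if $\Sigma(X)\subset D$. The extension is unique.*
2. *Every $f\in\mathcal O(D)$ equals $\hat a$ for some $a$ such that $a_X$ has spectrum $f(\Sigma(X))$ for all these $X$.*

I leave two questions open. The first is whether a calculus exists on neighbourhoods that are not pseudoconvex, as it does for commuting tuples. The second is whether the kernel of $a\mapsto\hat a$ is the radical in Theorem D.

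### Method

The earlier approaches use sheaves or homological epimorphisms. The examples in §9 show that neither is available in general. We work over the free algebra instead. We use Taylor's difference-differential calculus [18, 15], the backward-shift construction of realizations (see [5]), and the approximate eigenvector method of Harte and Fainshtein [13, 12]. The main new ingredient is the fixed-point equation of §3.

From several complex variables [14] we use Cartan's Theorem B and the existence of a proper holomorphic map from a Stein manifold into some $\mathbb C^m$. We also use Wielandt's theorem: a commutator in a Banach algebra is never a nonzero scalar.

For nilpotent $\mathfrak g$, fix a basis $y_1,\dots,y_d$ with
$$[\mathfrak g,y_j]\subset\operatorname{span}(y_1,\dots,y_{j-1}).\tag{1}$$

## 2. Free functions

Let $D\subset\mathbb C^n$ be open. A *path* of length $|\omega|=k\ge0$ is a sequence
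$$\omega=(\lambda^0,i_1,\lambda^1,\dots,i_k,\lambda^k)$$
of vertices $\lambda^j\in D$ and labels $i_j\in\{1,\dots,n\}$. Its first and last vertices are $\omega_-$ and $\omega_+$. If $\omega_+=\omega'_-$, we write $\omega\omega'$ for the concatenation. For arbitrary $\omega,\omega'$, we write $\omega\,i\,\omega'$ for the path obtained by joining them with an edge labelled $i$.

A function $f$ on paths is a family of functions $f_w$ on $D^{|w|+1}$, indexed by the words $w=i_1\cdots i_k$. Let $\mathcal P(D)$ consist of those $f$ for which every $f_w$ is holomorphic. With the product
$$(fg)(\omega)=\sum_{\omega=\omega_1\omega_2}f(\omega_1)g(\omega_2)$$
and locally uniform convergence of each $f_w$, it is a Fréchet–Arens–Michael algebra. Restriction to vertices is a homomorphism $f\mapsto\hat f\in\mathcal O(D)$, called the *symbol*. For open $\Omega\subset D$ and $\varepsilon>0$ put
$$\|f\|_{\Omega,\varepsilon}=\sum_w\varepsilon^{|w|}\sup_{\Omega^{|w|+1}}|f_w|\in[0,\infty].$$
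This quantity is submultiplicative.

Define $Z_i\in\mathcal P(D)$ to equal $\lambda_i$ at a vertex $\lambda$, to equal $1$ on paths of length one with label $i$, and to vanish on all other paths.

Let $\omega,\omega'$ be paths, and put $\lambda=\omega_+$ and $\mu=\omega'_-$. Let $\omega\triangleleft\omega'$ and $\omega\triangleright\omega'$ be the paths obtained by merging these two vertices into the single vertex $\lambda$ or $\mu$, respectively. Define
$$Rf(\omega,\omega')=f(\omega\triangleleft\omega')-f(\omega\triangleright\omega')-\sum_i(\lambda_i-\mu_i)f(\omega\,i\,\omega').$$
For $n=1$, the equation $Rf=0$ says that the $f_w$ are the divided differences of $\hat f$.

**Lemma 2.1.** *We have $R1=RZ_i=0$ and*
$$R(fg)(\omega,\omega')=\sum_{\omega=\omega_1\omega_2}f(\omega_1)\,Rg(\omega_2,\omega')+\sum_{\omega'=\omega_1'\omega_2'}Rf(\omega,\omega_1')\,g(\omega_2').$$

*Proof.* The first assertion is immediate. The map $f\mapsto f(\omega\,i\,\omega')$ obeys the stated Leibniz rule, since a splitting of $\omega\,i\,\omega'$ occurs at a vertex of $\omega$ or of $\omega'$.

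Now consider $f\mapsto f(\omega\triangleleft\omega')-f(\omega\triangleright\omega')$. Splittings away from the merged vertex give the terms with $|\omega_2|>0$ or $|\omega_1'|>0$. The splitting at the merged vertex gives
$$f(\omega)g(\lambda\triangleleft\omega')-f(\omega\triangleright\mu)g(\omega')
=f(\omega)\big[g(\lambda\triangleleft\omega')-g(\omega')\big]+\big[f(\omega)-f(\omega\triangleright\mu)\big]g(\omega').$$
These are the two remaining terms. ∎

Hence the *free functions*
$$\mathcal F(D)=\{f\in\mathcal P(D): Rf=0,\text{ and for each }\Omega\Subset D\text{ there is }\varepsilon>0\text{ with }\|f\|_{\Omega,\varepsilon}<\infty\}$$
form an algebra containing $Z_1,\dots,Z_n$. Reversal of paths is an anti-automorphism of $\mathcal F(D)$ that preserves symbols and fixes each $Z_i$.

**Lemma 2.2.** *Let $f\in\mathcal P(D)$ with $Rf=0$, and let $\mu\in D$. There are unique $c\in\mathbb C$ and $u_i\in\mathcal P(D)$ with*
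$$f=c+\sum_iu_i(Z_i-\mu_i).$$
*They are $c=\hat f(\mu)$ and $u_i(\omega)=f(\omega\,i\,\mu)$. Moreover $Ru_i=0$, and $u_i\in\mathcal F(D)$ if $f\in\mathcal F(D)$.*

*Proof.* The value of the right side at a vertex $\lambda$ is $c+\sum_i(\lambda_i-\mu_i)u_i(\lambda)$. Its value at $\omega=\eta\,j\,\lambda$ is $u_j(\eta)+\sum_i(\lambda_i-\mu_i)u_i(\omega)$. Taking $\lambda=\mu$ forces the stated formulas. With these formulas, the required identity at $\omega$ is exactly $Rf(\omega,\mu)=0$.

Finally, $Ru_i(\omega,\omega')=Rf(\omega,\omega'\,i\,\mu)=0$, and $\|u_i\|_{\Omega,\varepsilon}\le\varepsilon^{-1}\|f\|_{\Omega,\varepsilon}$ whenever $\mu\in\Omega$. ∎

## 3. The extension theorem

**Theorem 3.1.** *If $D$ is pseudoconvex, the symbol map $\mathcal F(D)\to\mathcal O(D)$ is surjective.*

Solving $Rf=0$ one length at a time does not give the required exponential bound. We obtain that bound from the implicit function theorem.

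A *free entire function* of $Y_1,\dots,Y_N$ is a noncommutative series $P=\sum_wc_wY^w$ with $\sum_w|c_w|r^{|w|}<\infty$ for all $r>0$. It can be evaluated in any Arens–Michael algebra. Define entire functions $\Delta_aP(p,q)$ on $\mathbb C^N\times\mathbb C^N$ by termwise application of
$$\Delta_a(Y_{a_1}\cdots Y_{a_r})(p,q)=\sum_{j:\,a_j=a}p_{a_1}\cdots p_{a_{j-1}}\,q_{a_{j+1}}\cdots q_{a_r}.$$
Then $\Delta_aP(p,p)=\partial P(p)/\partial p_a$.

Let $\varphi=(\varphi_1,\dots,\varphi_m):D\to\mathbb C^m$ be a proper holomorphic map. We may take any prescribed function in $\mathcal O(D)$ as its last component. Put $N=n+m$ and $p(\lambda)=(\lambda,\varphi(\lambda))$. The graph $M=p(D)$ is a closed submanifold of $\mathbb C^N$.

**Lemma 3.2.** *There are free entire functions $P_1,\dots,P_m$ such that, for all $\lambda,\mu\in D$,*
$$P_j(p(\lambda))=\varphi_j(\lambda),\qquad \Delta_aP_j(p(\lambda),p(\mu))=0\quad(a>n).\tag{2}$$

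*Proof.* Fix $j$, and let $\mathcal I$ be the ideal sheaf of $M$. The function $(\lambda,w)\mapsto\varphi_j(\lambda)$ is holomorphic near $M$, so it defines a global section of $\mathcal O/\mathcal I^2$. By Cartan's Theorem B this section lifts to an entire function $G$. On $M$ we have $G=\varphi_j$ and $\partial G/\partial p_a=0$ for $a>n$.

Let $\tilde G$ be the free entire function obtained from the Taylor series of $G$ by using the ordered monomials $Y^\alpha=Y_1^{\alpha_1}\cdots Y_N^{\alpha_N}$. For $a>n$, the function $\Delta_a\tilde G(p(\lambda),p(\mu))$ vanishes on the diagonal of the Stein manifold $D\times D$. By Cartan's Theorem B,
$$\Delta_a\tilde G(p(\lambda),p(\mu))=\sum_{i\le n}(\lambda_i-\mu_i)\,c_{ai}(p(\lambda),p(\mu))$$
with $c_{ai}$ holomorphic on $M\times M$. By the same theorem, the $c_{ai}$ extend to entire functions on $\mathbb C^{2N}$.

For entire $c=\sum c_{\alpha\beta}p^\alpha q^\beta$ and a free polynomial $Q$, put $c\cdot Q=\sum c_{\alpha\beta}Y^\alpha QY^\beta$. If $Q$ vanishes at all scalar points, then so does $c\cdot Q$, and $\Delta_a(c\cdot Q)=c\,\Delta_aQ$. For $i\le n$ and $a,b>n$ we have $\Delta_a[Y_i,Y_b]=\delta_{ab}(p_i-q_i)$. Therefore
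$$P_j=\tilde G-\sum_{a>n}\sum_{i\le n}c_{ai}\cdot[Y_i,Y_a]\tag{3}$$
satisfies (2). ∎

*Proof of Theorem 3.1.* Put $P=(P_1,\dots,P_m)$. We solve
$$W=P(Z,W),\qquad\hat W=\varphi,\tag{4}$$
and show that $W\in\mathcal F(D)^m$.

For $t\in\mathbb C$, put $f^t(\omega)=t^{|\omega|}f(\omega)$. The map $f\mapsto f^t$ is a continuous endomorphism of $\mathcal P(D)$. We regard $\varphi$ as a tuple of path functions supported on vertices.

*Step 1: a formal solution.* Let $Y\in\mathcal P(D)^N$ have symbol $p$, and let $|\omega|=k\ge1$. Let $Y^{<k}$ agree with $Y$ on paths of length less than $k$ and vanish on the others. Expanding monomials gives
$$P_j(Y)(\omega)=\sum_a\Delta_aP_j(p(\omega_-),p(\omega_+))\,Y_a(\omega)+P_j(Y^{<k})(\omega).$$
By (2), the terms with $a>n$ vanish. Thus (4) expresses $W$ on paths of length $k$ through its values on shorter paths. So (4) has a unique solution in $\mathcal P(D)^m$.

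The same argument shows that, on any open $\Omega\subset D$, the only solution of $V=P(Z^t,V)$ with $\hat V=\varphi$ is $W^t$.

*Step 2: exponential bounds.* Let $\Omega\Subset D$, and let $\mathcal B$ be the Banach algebra of all $f\in\mathcal P(\Omega)$ with $\|f\|_{\Omega,1}<\infty$. The map
$$\Phi:\mathbb C\times\mathcal B^m\to\mathcal B^m,\qquad\Phi(t,V)=V-P(Z^t,V),$$
is holomorphic, and $\Phi(0,\varphi)=0$. The tuple $(Z^0,\varphi)$ is supported on vertices. Hence the derivative of $P_j(Z^0,\cdot)$ at $\varphi$ sends $V$ to the function
$$\omega\mapsto\sum_{b=1}^m\Delta_{n+b}P_j(p(\omega_-),p(\omega_+))\,V_b(\omega),$$
which is zero by (2). So $\partial_V\Phi(0,\varphi)$ is the identity.

By the implicit function theorem, there is a ball about $\varphi$ in which $\Phi(t,V)=0$ has exactly one solution $V(t)$ for every small $t$. Its vertex part $V(t)^0$ lies in the same ball and solves the equation for $t=0$, so it equals $\varphi$. Step 1 now gives $V(t)=W^t$. Therefore $\|W_j\|_{\Omega,\varepsilon}=\|V_j(\varepsilon)\|_{\Omega,1}<\infty$ for small $\varepsilon>0$.

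*Step 3: $RW=0$.* Suppose that all $RW_b$ vanish on pairs of paths of total length less than $k$, where $k\ge0$. Apply Lemma 2.1 to each monomial in (4), using $RZ_i=0$. For $|\omega|+|\omega'|=k$ this gives
$$RW_j(\omega,\omega')=\sum_{b=1}^m\Delta_{n+b}P_j(p(\omega_-),p(\omega'_+))\,RW_b(\omega,\omega')=0.$$
By induction $RW=0$. Thus $W_m\in\mathcal F(D)$, and its symbol is the prescribed function $\varphi_m$. ∎

**Corollary 3.3.** *Let $D$ be pseudoconvex and $\mu\notin D$. There are $a_i,b_i\in\mathcal F(D)$ with*
$$\sum_ia_i(Z_i-\mu_i)=1=\sum_i(Z_i-\mu_i)b_i.$$

*Proof.* By Cartan's Theorem B and Theorem 3.1, there are $f_i\in\mathcal F(D)$ with $\sum_i\hat f_i(\lambda)(\lambda_i-\mu_i)=1$. Then $\sum_if_i(Z_i-\mu_i)$ and $\sum_i(Z_i-\mu_i)f_i$ both have the form $1-q$ with $\hat q=0$.

It suffices to invert such an element in $\mathcal F(D)$. The series $\sum_kq^k$ has finitely many nonzero terms on each path, so its sum lies in $\ker R$. It satisfies the growth condition because $\|q\|_{\Omega,\varepsilon}\to0$ as $\varepsilon\to0$. ∎

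## 4. The pencil, and the proof of Theorem B

Let $\Omega\subset\mathbb C^n$ be nonempty, bounded and open, with normalized Lebesgue measure. Let $H=H(\Omega,\varepsilon)$ consist of all $f\in\mathcal P(\Omega)$ with $Rf=0$ and
$$\|f\|_H^2=\sum_w\varepsilon^{2|w|}\|f_w\|^2_{L^2(\Omega^{|w|+1})}<\infty.$$
This is a closed subspace of a Hilbert sum of Bergman spaces, and $\|1\|_H=1$.

Suppose that $Rf=0$, $\|f\|_{\Omega,\varepsilon}<\infty$ and $g\in H$. Multiplying $g$ by one component $f_w$ at a time shows that $fg,gf\in H$, with
$$\|fg\|_H,\ \|gf\|_H\le\|f\|_{\Omega,\varepsilon}\|g\|_H.\tag{5}$$
We can therefore define a pencil of bounded operators
$$L(\lambda):\mathbb C\oplus H^n\to H,\qquad L(\lambda)(c,u_1,\dots,u_n)=c+\sum_iu_i(Z_i-\lambda_i).\tag{6}$$

For $\mu\in\Omega$, the maps $f\mapsto f(\,\cdot\;i\,\mu)$ are bounded on $H$, by the mean value inequality in the last variable. By Lemma 2.2, $L(\mu)$ is invertible for every $\mu\in\Omega$, and the first coordinate of $L(\mu)^{-1}f$ is $\hat f(\mu)$.

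By Theorem 3.1, each function in $\mathcal O(D)$ is the symbol of an element of $\mathcal F(D)$. This element lies in $H(\Omega,\varepsilon)$ for small $\varepsilon$. Taking it as $b$, and taking $c=(1,0,\dots,0)$, proves Theorem B. ∎

## 5. Substituting operators into the pencil

In §§5–7 the Lie algebra $\mathfrak g$ is nilpotent, $X$ is a Banach $\mathfrak g$-module, and $T=T_X$.

**Lemma 5.1.** *Let $A(\lambda)=A_0+\sum_i\lambda_iA_i$ be a pencil in $B(E,F)$ that is invertible on $\sigma_{ap}(T)$. Then the map*
$$\Lambda:B(F,X)\to B(E,X),\qquad\Lambda u=uA_0+\sum_iT_iuA_i,$$
*is bounded below.*

*Proof.* Let $\mathcal Y=\ell^\infty(B(F,X))/c_0(B(F,X))$. The Lie algebra acts on $\mathcal Y$ by left composition, and $\Lambda$ induces a map on $\mathcal Y$. If finitely many such induced maps have a common sequence of approximate null vectors of norm one in $\mathcal Y$, they have a common nonzero null vector. To see this, choose one suitable term from each representing sequence.

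Suppose that $\Lambda$ is not bounded below, so that $\ker\Lambda\ne0$ in $\mathcal Y$. We choose scalars $c_1,\dots,c_d$ inductively so that
$$\mathcal Y_j=\{u\in\mathcal Y:y_lu=c_lu\text{ for }l\le j\}$$
is $\mathfrak g$-invariant and $\mathcal N_j=\mathcal Y_j\cap\ker\Lambda\neq0$.

Assume this holds for some $j\ge0$. By (1), each $[x,y_{j+1}]$ acts on $\mathcal Y_j$ as a scalar. By Wielandt's theorem this scalar is zero. So $y_{j+1}$ commutes with $\mathfrak g$ on $\mathcal Y_j$, and it preserves $\mathcal N_j$. Let $c_{j+1}$ be an approximate eigenvalue of $y_{j+1}$ on $\mathcal N_j$. Then $\mathcal Y_{j+1}$ is $\mathfrak g$-invariant, and $\mathcal N_{j+1}\ne0$ by the first paragraph.

We end with $u\neq0$ such that $\Lambda u=0$ and $T_iu=\lambda_iu$ for all $i$. Evaluating a representing sequence of $u$ at nearly norming vectors shows that $\lambda\in\sigma_{ap}(T)$. But then $A(\lambda)$ is invertible, while $uA(\lambda)=\Lambda u=0$. This is a contradiction. ∎

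Taking the zero pencil on $\mathbb C$ shows that $\sigma_H(X)\ne\emptyset$ when $X\neq0$. Below, $\widehat\otimes$ is the projective tensor product.

**Proposition 5.2.** *Let $E,F$ be Hilbert spaces, and let the pencil $A(\lambda)$ be invertible on $\sigma_H(X)$. Then*
$$A(T)=A_0\otimes1+\sum_iA_i\otimes T_i:E\,\widehat\otimes\,X\to F\,\widehat\otimes\,X$$
*is invertible.*

*Proof.* The adjoint of $A(T)$ is the map $u\mapsto uA_0+\sum_iT_i^*uA_i$ from $B(F,X^*)$ to $B(E,X^*)$. The tuple $T^*$ also generates a nilpotent Lie algebra, so this map is bounded below by the proof of Lemma 5.1. Hence $A(T)$ is surjective.

The natural map $E\,\widehat\otimes\,X\to B(E^*,X)$ is injective, since $E$ has the approximation property. It carries $A(T)$ to $u\mapsto uA_0^*+\sum_iT_iuA_i^*$, where the stars denote Banach adjoints. This map is injective by Lemma 5.1. ∎

**Proposition 5.3.** *Let $D\supset\sigma_H(X)$ be open. There is a homomorphism $\mathcal F(D)\to B(X)$, $f\mapsto f(T)$, with $Z_i(T)=T_i$. It has the following properties.*

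* *It is natural: if $S:X\to X'$ is a bounded module map and $\sigma_H(X')\subset D$, then $Sf(T_X)=f(T_{X'})S$.*
* *If $\sigma_H(X)\subset\Omega\Subset D$, then $\|f(T)\|\le C_{X,\Omega,\varepsilon}\|f\|_{\Omega,\varepsilon}$.*
* *On the one-dimensional module $\mathbb C_\lambda$, $\lambda\in D$, it is $f\mapsto\hat f(\lambda)$.*

*Proof.* Choose $\Omega$ with $\sigma_H(X)\subset\Omega\Subset D$, and $\varepsilon>0$. For the pencil (6), $L(T)$ is invertible by Proposition 5.2. Let $\tau:H\,\widehat\otimes\,X\to X$ be the first coordinate of $L(T)^{-1}$. For $f\in H$ define
$$f(T)\xi=\tau(f\otimes\xi).$$

Call a bounded linear map $\beta$ on $H\,\widehat\otimes\,X$ *balanced* if $\beta(uZ_i\otimes\xi)=\beta(u\otimes T_i\xi)$ for all $u,\xi,i$. By definition, $\tau$ is balanced and $\tau(1\otimes\xi)=\xi$. In particular $1(T)=1$ and $Z_i(T)=T_i$. Since $L(T)$ is surjective, two balanced maps that agree on $1\otimes X$ are equal. We use this three times.

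First, let $Rf=0$ and $\|f\|_{\Omega,\varepsilon}<\infty$. By (5), the map $g\otimes\xi\mapsto\tau(fg\otimes\xi)$ is bounded. It is balanced and agrees with $f(T)\tau$ on $1\otimes X$. Thus $(fg)(T)=f(T)g(T)$.

Second, suppose that $\sigma_H(X)\subset\Omega'\subset\Omega$. For all small $\varepsilon'$, the restriction $r:H(\Omega,\varepsilon)\to H(\Omega',\varepsilon')$ is bounded, so $\tau'(r\otimes1)=\tau$. Comparing two choices of $\Omega$ with their union shows that, for $f\in\mathcal F(D)$, the operator $f(T)$ does not depend on $\Omega$ or $\varepsilon$.

Third, choose $\Omega$ containing the Harte spectra of both $X$ and $X'$. Then $S\tau_X=\tau_{X'}(1\otimes S)$, which is naturality.

The estimate follows from (5), and the last assertion from §4. ∎

## 6. Proof of Theorem A

### The algebra

Choose compact sets $K_k\subset D$ with $K_k\subset\operatorname{int}K_{k+1}$ and $\bigcup_kK_k=D$. Let $\mathcal C_k$ be the class of Banach $\mathfrak g$-modules such that $\|T_i\|\le k$ for all $i$ and
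$$\sum_i\|(T_i-\lambda_i)\xi\|^2\ge k^{-2}\|\xi\|^2,\qquad\sum_i\|(T_i^*-\lambda_i)\eta\|^2\ge k^{-2}\|\eta\|^2$$
for all $\lambda\notin K_k$, $\xi\in X$ and $\eta\in X^*$.

These classes increase with $k$, and each is closed under arbitrary $\ell^2$-sums. Their union is the class of modules with $\sigma_H(X)\subset D$. Indeed, the best constants in these inequalities are continuous in $\lambda$, positive off $\sigma_H(X)$, and tend to infinity with $|\lambda|$.

For $f\in\mathcal F(D)$ put
$$|f|_k=\sup_{X\in\mathcal C_k}\|f(T_X)\|.$$
For each $f$, choose a sequence of modules approaching this supremum. Let $X_k\in\mathcal C_k$ be the $\ell^2$-sum of all the chosen modules. By naturality, $|f|_k=\|f(T_{X_k})\|<\infty$ for every $f$.

Let $\mathcal A_k$ be the closure of the image of $\mathcal F(D)$ in $B(X_k)$. Define
$$\mathcal O_{\mathfrak g}(D)=\varprojlim\mathcal A_k,$$
the Hausdorff completion of $\mathcal F(D)$ in the seminorms $|\cdot|_k$.

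Every polynomial relation among the generators $x_i$ of $U(\mathfrak g)$ holds in each $\mathcal A_k$. So $x_i\mapsto Z_i$ defines a homomorphism $U(\mathfrak g)\to\mathcal O_{\mathfrak g}(D)$. The implication (c)⇒(a) holds by construction.

The modules $\mathbb C_\lambda$, with $\lambda$ in a given compact subset of $D$, lie in a single class $\mathcal C_k$. So the symbol extends to a continuous homomorphism $\mathcal O_{\mathfrak g}(D)\to\mathcal O(D)$. It is surjective by Theorem 3.1.

For pseudoconvex $D'\subset D$, restriction of free functions induces a continuous homomorphism $\mathcal O_{\mathfrak g}(D)\to\mathcal O_{\mathfrak g}(D')$. This is because each defining seminorm for $D'$ comes from one module whose Harte spectrum lies in $D$. Restriction is compatible with symbols and with the actions on modules.

### Uniqueness

**Lemma 6.1.** *Let $\rho:\mathcal O_{\mathfrak g}(D)\to B(X)$ be a continuous homomorphism, and regard $X$ as a $\mathfrak g$-module through $\rho$. Then $\sigma_H(X)\subset D$ and $\rho(f)=f(T_X)$ for all $f\in\mathcal F(D)$.*

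*Proof.* The inclusion follows from Corollary 3.3. By continuity, $\rho$ factors through some $\mathcal A_k$. Regard $\mathcal A_k$ as a $\mathfrak g$-module under left multiplication. Its Harte spectrum also lies in $D$, by Corollary 3.3.

Put $f^\sharp=f(T_{\mathcal A_k})1\in\mathcal A_k$. Naturality for the maps $b\mapsto b\xi$, $\xi\in X_k$, shows that $f^\sharp=f(T_{X_k})$. So $f^\sharp$ is the image of $f$ in $\mathcal A_k$. Naturality for the maps $b\mapsto\rho(b)\xi$, $\xi\in X$, then gives $\rho(f)\xi=f(T_X)\xi$. ∎

Since $\mathcal F(D)$ has dense image, this proves part 3.

### The radical

**Lemma 6.2.** *Let $\rho$ be a continuous homomorphism from $\mathcal O_{\mathfrak g}(D)$ to a nonzero Banach algebra $Q$. Suppose that the centre of its image consists of scalars. Then there is $\lambda\in D$ with $\rho(a)=\hat a(\lambda)1$ for all $a$.*

*Proof.* Apply part 3 to $Q$ under left multiplication. It shows that an element commuting with $\rho(\mathfrak g)$ commutes with the whole image of $\rho$.

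Suppose that $\rho(y_1),\dots,\rho(y_j)$ are scalars, where $j\geq0$. By (1) and Wielandt's theorem, $\rho(y_{j+1})$ commutes with $\rho(\mathfrak g)$. So it is central in the image, and hence scalar. Thus $\mathfrak g$ acts by a character $\lambda$. Lemma 6.1 gives $\lambda\in D$, and uniqueness gives the formula. ∎

The centre of a primitive Banach algebra consists of scalars. So every irreducible representation of $\mathcal A_k$ is a character $a\mapsto\hat a(\lambda)$ with $\lambda\in D$. In particular, $\mathcal A_k$ is commutative modulo its radical. Taking determinants modulo the radical, and then passing to the projective limit, we obtain:

> (∗) A square matrix over $\mathcal O_{\mathfrak g}(D)$ is invertible if its symbol is invertible at every point of $D$.

Hence the kernel of the symbol lies in the Jacobson radical. The two are equal because $\mathcal O(D)$ is semisimple. This proves part 1.

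### The spectral conditions

(b)⇒(c). Suppose that the complex of $\pi-\lambda$ is exact. Its first differential is then bounded below. Its last differential is surjective, which means $X=\sum_j(\pi(y_j)-\lambda(y_j))X$, since $\operatorname{tr}\operatorname{ad}=0$. Each $\pi(y_j)-\lambda(y_j)$ is a polynomial without constant term in the $T_i-\lambda_i$. Therefore $\lambda\notin\sigma_H(X)$. So $\sigma_H(X)\subset\sigma(X)$.

(a)⇒(b). Let $\mu\notin D$. The differential of the complex of $\pi-\mu$ is given by a matrix
$$\mathsf d\in\mathcal O_{\mathfrak g}(D)\otimes\operatorname{End}(\Lambda^\bullet\mathfrak g^*),\qquad \mathsf d^2=0.$$
Choose $a_i$ with $\sum_i\hat a_i(\lambda)(\lambda_i-\mu_i)=1$ on $D$. Put $h=\sum_ia_i\otimes\iota_{x_i}$, where $\iota_x$ denotes contraction.

By Cartan's homotopy formula, the symbol of $\mathsf dh+h\mathsf d$ at $\lambda$ is $1+\theta\big(\sum_i\hat a_i(\lambda)x_i\big)$, where $\theta$ is the coadjoint action on $\Lambda^\bullet\mathfrak g^*$. Every $\theta(x)$ is nilpotent, so $\mathsf dh+h\mathsf d$ is invertible by (∗). It acts as a null-homotopic automorphism of $X\otimes\Lambda^\bullet\mathfrak g^*$. Hence this complex is exact, and part 2 is proved.

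### Spectral mapping

We may assume $X\neq0$. Let $\lambda\in\sigma_{ap}(T)$, with approximate unit eigenvectors $\xi_l$. By Lemma 2.2, $(f(T)-\hat f(\lambda))\xi_l\to0$ for every $f\in\mathcal F(D)$. By density the same holds for every $a\in\mathcal O_{\mathfrak g}(D)$. For $\lambda\in\sigma_{ap}(T^*)$, use the reversed form of Lemma 2.2 and take adjoints. Thus $\hat a(\sigma_H(X))$ lies in the spectrum of $a_X$.

Conversely, let $c\notin\hat a(\sigma_H(X))$. The open set $D'=\{\lambda\in D:\hat a(\lambda)\ne c\}$ is pseudoconvex and contains $\sigma_H(X)$. By (∗), $a-c$ is invertible in $\mathcal O_{\mathfrak g}(D')$, so $a_X-c$ is invertible. Part 2 for $D'$ also gives $\sigma(X)\subset D'$, that is, $c\notin\hat a(\sigma(X))$.

The spectrum of $a_X$ is therefore $\hat a(\sigma_H(X))=\hat a(\sigma(X))$. This completes the proof of Theorem A. ∎

**Remark 6.3.** Let $A$ and $A'$ be Arens–Michael algebras receiving $U(\mathfrak g)$. Suppose that the same Banach $\mathfrak g$-modules extend to both, uniquely. Conjugating by exponentials shows that the extensions commute with $\mathfrak g$-module endomorphisms. So, for each Banach algebra $Q$ in a projective system defining $A$, the action of $A'$ on $Q$ commutes with right multiplications and gives a homomorphism $A'\to Q$.

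By uniqueness these maps assemble to an isomorphism $A'\to A$. This justifies the identifications stated after Theorem A, using Taylor's theorem in the abelian case.

## 7. Proof of Theorem C

Put $D=D_1\cup D_2$. In §3, take $\varphi_m$ to be the indicator function of $D_1$. For $j=m$ in Lemma 3.2 we may choose $G=3p_N^2-2p_N^3$. Then (3) takes the form
$$P_m=3Y_N^2-2Y_N^3-\sum_{i\le n}c_i\cdot[Y_i,Y_N].$$

Let $\mathcal A$ be the closure of the image of $\mathcal O_{\mathfrak g}(D)$ in $B(X)$. Let $\mathcal E=\mathcal A\,\widehat\otimes\,\mathcal A^{\rm op}$ act on $\mathcal A$ by $(a\otimes b)\cdot u=aub$. In a primitive quotient of $\mathcal E$, the centre of the image of either factor is central, hence scalar. By Lemma 6.2, every irreducible representation of $\mathcal E$ is a character
$$a_X\otimes b_X\mapsto\hat a(\lambda)\hat b(\mu)\qquad(\lambda,\mu\in D).$$

Put $e=W_m(T)$. By the estimate in Proposition 5.3 we may substitute $T$ in (4). This gives
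$$e=3e^2-2e^3-\sum_iC_i\cdot[T_i,e],\tag{7}$$
where $C_i\in\mathcal E$ has the value $c_i(p(\lambda),p(\mu))$ at the character above.

Put $v(x)=[\pi(x),e]$ for $x\in\mathfrak g$. Commuting (7) with $\pi(x)$ gives
$$v(x)=J\cdot v(x)-\sum_iC_i\cdot v([x,x_i])-\sum_i(\delta_xC_i)\cdot v(x_i).\tag{8}$$
Here $\delta_x(a\otimes b)=[\pi(x),a]\otimes b+a\otimes[\pi(x),b]$, and
$$J=3(e\otimes1+1\otimes e)-2(e^2\otimes1+e\otimes e+1\otimes e^2)-\sum_iC_i(T_i\otimes1-1\otimes T_i).$$

The value of $J$ at a character is $\Delta_NP_m(p(\lambda),p(\mu))=0$. Every $\delta_xC_i$ also vanishes at all characters. So these elements lie in the radical of $\mathcal E$.

By (1) and (8), the column $(v(y_j))_j$ is annihilated by a matrix over $\mathcal E$ that is unitriangular modulo the radical. This matrix is invertible. Hence $v=0$, and $e$ commutes with $\mathfrak g$.

Equation (7) now reads $e(e-1)(2e-1)=0$. The spectrum of $e$ lies in $\{0,1\}$ by Theorem A, so $e^2=e$. Put $X_1=eX$ and $X_2=(1-e)X$. Then $\sigma(X)=\sigma(X_1)\cup\sigma(X_2)$. By naturality, $W_m$ acts as $1$ on $X_1$ and as $0$ on $X_2$. Spectral mapping gives $\sigma(X_j)\subset D_j$. ∎

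## 8. Proof of Theorem D

Let $\mathfrak h$ be a Cartan subalgebra of the solvable Lie algebra $\mathfrak g$. It is nilpotent, and $\mathfrak g=\mathfrak h+[\mathfrak g,\mathfrak g]$. So restriction identifies $\Delta(\mathfrak g)$ with the subspace of $\Delta(\mathfrak h)$ that annihilates $\mathfrak h\cap[\mathfrak g,\mathfrak g]$.

Elements of $[\mathfrak g,\mathfrak g]$ act quasinilpotently on every Banach module, by a theorem of Turovskii [7, §24]. Suppose that $\lambda(y)\neq0$ for some $y\in\mathfrak h\cap[\mathfrak g,\mathfrak g]$. Then the null-homotopic operator $(\pi(y)-\lambda(y))\otimes1+1\otimes\theta(y)$ on $X\otimes\Lambda^\bullet\mathfrak h^*$ is invertible, so the complex is exact. Hence $\Sigma(X)\subset\Delta(\mathfrak g)$.

Choose a linear projection $r:\Delta(\mathfrak h)\to\Delta(\mathfrak g)$. The set $\tilde D=r^{-1}(D)$ is pseudoconvex. By Theorem A, $\Sigma(X)\subset D$ if and only if $\sigma_H(X|_{\mathfrak h})\subset\tilde D$. On every such module the unital free product
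$$\mathcal U=U(\mathfrak g)*\mathcal F(\tilde D)$$
acts, naturally with respect to $\mathfrak g$-module maps.

Repeat the construction of §6 with $\mathcal U$ in place of $\mathcal F(D)$. As the $k$th class, take the $\mathfrak g$-modules whose restriction to $\mathfrak h$ lies in the class $\mathcal C_k$ for $\tilde D$, and on which a fixed basis of $\mathfrak g$ acts with norms at most $k$. This class is closed under $\ell^2$-sums. We obtain a Fréchet–Arens–Michael algebra $\mathcal O_{\mathfrak g}(D)$ that acts on every $X$ with $\Sigma(X)\subset D$.

In this algebra the $Z_i$ coincide with the chosen generators of $\mathfrak h$. By Corollary 3.3, every Banach module over it satisfies $\Sigma(X)\subset D$. The proof of Lemma 6.1 uses only this fact and naturality, so it gives uniqueness here too.

The modules $\mathbb C_\lambda$, $\lambda\in D$, define a continuous symbol map as before. Given $f\in\mathcal O(D)$, choose $a\in\mathcal F(\tilde D)$ with symbol $f\circ r$. Its image in $\mathcal O_{\mathfrak g}(D)$ has symbol $f$. By Theorem A for $\mathfrak h$, the spectrum of $a_X$ is $f(\Sigma(X))$. ∎

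## 9. Why sheaves and homological epimorphisms do not suffice

**The algebras do not form a sheaf.** Let $\mathfrak g$ be the Heisenberg algebra, with $[x,y]=z$ central. Let $X$ be the Hilbert space with orthogonal basis $e_{j,k}$, $j,k\ge0$, where $\|e_{j,k}\|=j!/(j+k)!$. The formulas
$$xe_{j,k}=je_{j-1,k+1},\qquad ye_{j,k}=e_{j+1,k},\qquad ze_{j,k}=e_{j,k+1}$$
define a representation by contractions. We have $\|z^ke_{0,0}\|=1/k!$. So this module is not supernilpotent, and the series $\sum_kk!\,z^k$ diverges on it.

On the other hand, $k!\,z^k=(\operatorname{ad}x)^k\big((y-c)^k\big)$ for every scalar $c$. If the spectra of $x$ and $y$ in a Banach algebra lie in discs of radius $1/2$, this gives $\limsup_k\|k!\,z^k\|^{1/k}\le1/2$. Hence the series converges in $\mathcal O_{\mathfrak g}(D)$ for every bidisc $D$ of radius $1/2$, but not in $\mathcal O_{\mathfrak g}(\mathbb C^2)$.

In a sheaf of Fréchet spaces, convergence on a countable cover implies global convergence, by the open mapping theorem. So $D\mapsto\mathcal O_{\mathfrak g}(D)$ is not a sheaf, unlike the algebras used in [10].

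**The theorem of [2] does not localize.** Let $\mathfrak g$ have basis $x,u,v$ with $[x,u]=u$, $[x,v]=-v$ and $[u,v]=0$. Let $D=\{|\lambda|<1/2\}$. If the spectrum of $\pi(x)$ lies in $D$, then $\pm1$ are not in the spectrum of $\operatorname{ad}\pi(x)$. Hence $\pi(u)=\pi(v)=0$, and Remark 6.3 gives $\mathcal O_{\mathfrak g}(D)=\mathcal O(D)$.

Homological epimorphisms preserve Tor [18, §1]. But $\operatorname{Tor}_3^{\mathcal O(D)}(\mathbb C,\mathbb C)=0$, while $\operatorname{Tor}_3^{U(\mathfrak g)}(\mathbb C,\mathbb C)=H_3(\mathfrak g)=\mathbb C$, since $\mathfrak g$ is unimodular. So $U(\mathfrak g)\to\mathcal O_{\mathfrak g}(D)$ is not a homological epimorphism for this $D$, although it is one for $D=\Delta(\mathfrak g)$ by [2].

## References

1. J. Agler, J. E. McCarthy, *Non-commutative functional calculus and spectral theory*, arXiv:1504.07323.
2. O. Yu. Aristov, *The Arens–Michael envelope of a solvable Lie algebra is a homological epimorphism*, arXiv:2404.19433.
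3. O. Yu. Aristov, *Algebras of analytic functionals and homological epimorphisms*, arXiv:2503.02474; *Homological dimensions of algebras of analytic functionals and their completions*, arXiv:2510.26249.
4. O. Yu. Aristov, *Sheaves of noncommutative smooth and holomorphic functions associated with the non-Abelian two-dimensional Lie algebra*, arXiv:2108.13078.
5. M. L. Augat, R. T. W. Martin, E. Shamovich, *Operator realizations of non-commutative analytic functions*, arXiv:2404.16675.
6. D. Beltiţă, *Spectrum for a solvable Lie algebra of operators*, Studia Math. 135 (1999).
7. D. Beltiţă, M. Şabac, *Lie Algebras of Bounded Operators*, Birkhäuser, 2001.
8. E. Boasso, A. Larotonda, *A spectral theory for solvable Lie algebras of operators*, Pacific J. Math. 158 (1993).
9. A. Dosiev (Dosi), *Spectra of infinite parametrized Banach complexes*, J. Operator Theory 48 (2002), 585–614.
10. A. Dosi, *Taylor functional calculus for supernilpotent Lie algebra of operators*, J. Operator Theory 63 (2010), 191–216.
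11. A. Dosi, *Taylor spectrum and transversality for a Heisenberg algebra of operators*, Mat. Sb. 201:3 (2010).
12. A. S. Fainshtein, *Taylor joint spectrum for families of operators generating nilpotent Lie algebras*, J. Operator Theory 29 (1993).
13. R. E. Harte, *Spectral mapping theorems*, Proc. Roy. Irish Acad. Sect. A 72 (1972).
14. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
15. D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, *Foundations of Free Noncommutative Function Theory*, AMS, 2014.
16. Z. Słodkowski, *Analytic set-valued functions and spectra*, Math. Ann. 256 (1981).
17. J. L. Taylor, *The analytic-functional calculus for several commuting operators*, Acta Math. 125 (1970), 1–38.
18. J. L. Taylor, *A general framework for a multi-operator functional calculus*, Adv. Math. 9 (1972), 183–252.
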